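\documentclass[amsmath,amssymb,aps,pra,reprint]{revtex4-1}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Proof}{\noindent\textbf{Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The sum-product threshold of entanglement-assisted quantum LDPC codes with one ebit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to a constant factor, how much depolarizing noise the sum-product algorithm can correct with an entanglement-assisted quantum low-density parity-check (LDPC) code that consumes one ebit and comes from a parity-check matrix of girth six and column weights at least three. At length $n$, the largest tolerable error probability is $\Theta((\ln n/n)^{1/3})$. Regular codes, including those from Steiner systems and projective planes, cannot exceed $O(\ln n/\sqrt n)$. We attain the optimal order with explicit irregular codes built from affine planes. For all error probabilities from order $n^{-1/2}$ to order $(\ln n/n)^{1/3}$, their redundancy is within a factor $1+\varepsilon$ of that prescribed by the hashing bound, and they are decoded in nearly linear time. We also prove that sum-product decoding at error probability $p$ requires $\Omega(\sqrt{np^3}/\ln n)$ ebits, and we obtain codes for small fixed $p$ that consume $O(p^3/\ln(1/p))$ ebits per qubit.
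\end{abstract}

\maketitle

\section{Introduction}

This paper finds the order of the best noise tolerance of entanglement-assisted quantum low-density parity-check (LDPC) codes that have girth six, consume a single ebit, and are decoded by the sum-product algorithm. It also constructs codes of this kind that meet the hashing bound to first order.

A self-orthogonal parity-check matrix with overlapping rows always contains cycles of length four, which hinder iterative decoding \cite{MMM}. The entanglement-assisted formalism of Brun, Devetak, and Hsieh \cite{BDH} removes the orthogonality requirement, at a price of $\rk HH^T$ ebits for a matrix $H$ \cite{HBD}. One would like to keep this price small without giving up error correction performance.

Hsieh, Yen, and Hsu \cite{HYH} and Fujiwara, Clark, Vandendriessche, De Boeck, and Tonchev \cite{FCVDT} showed that a single ebit is compatible with girth six, using finite geometries and Steiner $2$-designs. The evidence for the performance of their codes came from simulations, and \cite{FCVDT} asked for theoretical methods of finding designs with desirable performance. Fujiwara and Tonchev \cite{FT} then identified all one-ebit codes of girth six with certain pairwise balanced designs, and asked what can be said when more ebits are allowed. Further constructions appear in \cite{KSBG}. To our knowledge, no threshold or capacity theorem has been proved for this class.

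Related results concern other classes of codes. Quantum LDPC codes attain the hashing bound if neither girth six nor sum-product decoding is demanded \cite{MSTW}. Codes built from two different matrices approach it in simulations \cite{Kasai1}, and spatially coupled versions have been analyzed for erasures \cite{Kasai2}.

Our results are as follows, where $p$ is the probability that a qubit suffers an error and $h(p)$ is the entropy of that error.

First, throughout the range
\[Cn^{-1/2}\le p\le C^{-1}(\ln n/n)^{1/3},\qquad C=C(\varepsilon),\]
there are explicit one-ebit codes of girth six and net rate at least $1-(1+\varepsilon)h(p)$ on which the sum-product algorithm succeeds with high probability (Theorem \ref{main}). No decoder that identifies the error can manage with an asymptotically smaller redundancy.

Second, the upper end of this range is optimal. For $p\ge16(\ln n/n)^{1/3}$ the algorithm fails on every one-ebit code of girth six with column weights at least three, whatever the schedule and the number of iterations (Theorem \ref{one}). Thus the best such codes correct $\Theta(n^{2/3}(\ln n)^{1/3})$ random errors. The regular one-ebit codes of \cite{HYH,FCVDT} correct only $O(\sqrt n\ln n)$ (Theorem \ref{regular}).

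Third, a few more ebits do not change the exponent. With $c$ ebits, decoding fails once $np^3$ exceeds a constant multiple of $c^2\ln^2n$ (Theorem \ref{many}). On the other hand, for small fixed $p$, an entanglement consumption rate of $O(p^3/\ln(1/p))$ suffices for linear-time decoding near the hashing bound (Theorem \ref{fixed}).

Several ideas are borrowed. Measuring high-rate codes by their redundancy follows Jian, Pfister, and Narayanan \cite{JPN}. We decode successive layers with decreasing column weights, in analogy with power allocation for sparse superposition codes \cite{JB} and the heavy-tailed degrees of \cite{LMSS}. Approximate recovery followed by a cleaning step is used in \cite{CGHL,Tillich}. That long checks carry little information goes back to Gallager \cite{Gallager}. The new ingredients are a design that accommodates the layers with one ebit, an analysis of the decoder that needs no randomness in the code and no tree-like neighborhoods, and the impossibility theorems.

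Section \ref{general} proves a general decoding theorem. Section \ref{geometry} constructs the codes. Section \ref{limits} establishes the limits on performance, and Section \ref{conclude} lists what remains open.

\section{\label{general}Combinatorial entanglement-assisted quantum LDPC codes}

Subsection \ref{prelim} fixes the codes, the channel, and the decoder. Subsection \ref{layered} gives a condition on row and column weights under which decoding succeeds.

\subsection{\label{prelim}Preliminaries}

Let $H$ be a binary $m\times n$ matrix. Its rows are \textit{checks} and its columns are \textit{qubits}. We regard checks as points and qubits as blocks, and write $x\in v$ when $H_{xv}=1$. The set of qubits of a check $x$ is $N(x)$. The matrix is \textit{$4$-cycle-free} if two checks share at most one qubit. All rows are assumed to have weight at least two, so a $4$-cycle-free matrix has $m\le n^2$. Ranks are taken over $\mathbb{F}_2$.

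\begin{theorem}[Hsieh, Brun, and Devetak \cite{HBD}]\label{css}
Using $H$ for both bit flips and phase flips gives an $[[n,n-2\rk H+c;c]]$ entanglement-assisted code, where $c=\rk HH^T$.
\end{theorem}

All codes in this paper are of this form. The \textit{net rate} is $1-2\rk H/n\ge1-2m/n$.

\begin{theorem}[Fujiwara and Tonchev \cite{FT}]\label{pbd}
Let $H$ be $4$-cycle-free with all column weights at least two. Then $\rk HH^T=1$ if and only if every row has odd weight and every two checks share exactly one qubit.
\end{theorem}

Identify the Pauli operators modulo phases with $G=\mathbb{F}_2^2$. The \textit{depolarizing channel} produces an error $e\in G^n$ with independent entries of distribution
\[\pi(0)=1-p,\qquad \pi(a)=p/3\quad(a\ne0).\]
The receiver's halves of the ebits are noiseless. We write $\ell=\ln(1/p)$. The entropy $h(p)$ of $\pi$, in bits, is at least $p\ell/\ln2$. The \textit{hashing bound} is the rate $1-h(p)$. It equals the quantum capacity up to $O(p^2\ell)$ \cite{LLS}.

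A decoder computes an estimate $\hat e$ from the syndrome $\sigma=He\in G^m$. It \textit{succeeds} if both binary components of $e+\hat e$ lie in the \textit{hull} of $H$, the intersection of its row space and its kernel. The hull is self-orthogonal, so its dimension is at most $n/2$. Our positive results give $\hat e=e$, while our negative results exclude success in this wider sense.

The \textit{sum-product algorithm} passes probability distributions on $G$ according to the rules
\begin{align*}
\nu_{x\to v}(g)&=\Big(\mathop{\ast}_{u\in N(x)\setminus\{v\}}\pi_{u\to x}\Big)(\sigma_x+g),\\
\pi_{v\to x}(g)&\propto\pi(g)\prod_{y\in v\setminus\{x\}}\nu_{y\to v}(g),
\end{align*}
where $\ast$ denotes convolution. Initially each $\nu_{x\to v}$ is uniform and each $\pi_{v\to x}$ is $\pi$. The estimate $\hat e_v$ maximizes the \textit{belief} $\beta_v(g)\propto\pi(g)\prod_{x\in v}\nu_{x\to v}(g)$. A \textit{schedule} is any order in which the rules are applied. To \textit{update} a set of qubits is to recompute first all messages into the set, and then all messages out of it.

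For $t>0$ define a distribution $W_t$ on $G$ by
\[W_t(0)=\frac{1+3e^{-t}}4,\qquad W_t(a)=\frac{1-e^{-t}}4\quad(a\ne0).\]
Then $W_t\ast W_{t'}=W_{t+t'}$, and $\pi=W_\kappa$ with $\kappa=-\ln(1-4p/3)\sim4p/3$. A sum of $k$ independent errors therefore has distribution $W_{k\kappa}$. For $a\ne0$ and $0<s<1$, put
\begin{align*}
B(t,s)&=\sum_gW_t(g)^{1-s}W_t(g+a)^s,\\
D(t)&=e^{-t}\ln\frac{1+3e^{-t}}{1-e^{-t}}.
\end{align*}
We have $B(t,s)=B(t,1-s)\le1$, and $-s^{-1}\ln B(t,s)\to D(t)$ as $s\to0$. Also,
\begin{equation}\label{bhatt}
B(t,\tfrac12)=1-\Big(\sqrt{W_t(0)}-\sqrt{W_t(a)}\Big)^2\le1-\tfrac12e^{-2t}.
\end{equation}
The function $D$ is decreasing, and $\frac34D(t)$ is the derivative of the entropy of $W_t$ in nats. Hence
\begin{equation}\label{area}
\int_0^\infty D(t)\,dt=\tfrac43\ln4.
\end{equation}

\subsection{\label{layered}Layered parity-check matrices}

Fix an integer $L\ge1$ and reals $\Delta>0$ and $0<\delta<1$. Set
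\[\mu_j=\left\lceil\frac{(1+\delta)\ell}{D(j\Delta)}\right\rceil\qquad(1\le j\le L).\]
We call a $4$-cycle-free matrix \textit{$\theta$-layered} if $n\le p^{-4}$ and its qubits are partitioned into \textit{layers} $V_1,\dots,V_L$ and a set $V_\infty$ of \textit{hubs} such that the following hold.
\begin{enumerate}
\item[(i)] Each qubit in $V_j$ has weight $\mu_j$ or $\mu_j+1$.
\item[(ii)] Each check has exactly $N_j$ qubits in $V_j$, where $|\kappa N_j-\Delta|\le\theta$.
\item[(iii)] Each hub has weight at least $p^{-2/5}$, and each check has at most $\ell/(20\kappa)$ hubs.
\end{enumerate}
The qubits in $V=V_1\cup\dots\cup V_L$ are called \textit{light}.

\begin{theorem}\label{decode}
There is $\theta=\theta(L,\Delta,\delta)>0$ such that the following holds for every $A>0$ and all sufficiently small $p$. On any $\theta$-layered matrix, updating the sets
\[V_\infty,\ V_L,\ V_{L-1},\ \dots,\ V_1,\ V\]
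in this order gives $\hat e=e$ with probability at least $1-p^A$.
\end{theorem}

We prove Theorem \ref{decode} by comparing each qubit with an ideal test in which all previously updated qubits are known exactly. Two lemmas are needed.

Choose $s\in(0,1)$, and then $\theta\in(0,\Delta/2)$, so that
\[-\ln B(t,s)\ge sD(j\Delta)\,\frac{1+\delta/2}{1+\delta}\]
whenever $j\le L$ and $|t-j\Delta|\le(L+1)\theta$. Put $t_j=\kappa(N_1+\dots+N_j-1)$ and $\gamma=s\delta/2$. For small $p$ we then have
\begin{equation}\label{exponent}
B(t_j,s)^{\mu_j}\le p^{s+\gamma},
\end{equation}
and every value of $W_{t_j}$ is at least $\omega=(1-e^{-\Delta/4})/4$. In the rest of this subsection, implied constants may depend on all fixed parameters, but not on $p$ or $H$.

For $v\in V_j$ and $x\in v$, let $z_{x,v}$ be the sum of the errors on the qubits of $N(x)\setminus\{v\}$ that lie in $V_1\cup\dots\cup V_j$. It has distribution $W_{t_j}$. Define
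\begin{align*}
\Lambda_v(a)&=\frac{\pi(e_v+a)}{\pi(e_v)}\prod_{x\in v}\frac{W_{t_j}(z_{x,v}+a)}{W_{t_j}(z_{x,v})},\\
y_v&=\min\Big\{1,\sum_{a\ne0}\Lambda_v(a)\Big\}.
\end{align*}

\begin{lemma}\label{moment}
For fixed $K$ and any distinct light qubits $v_1,\dots,v_K$,
\[\Ex[y_{v_1}\cdots y_{v_K}]=O(p^{(1+\gamma)K}).\]
\end{lemma}

\Proof
Let $X$ be the union of the blocks $v_i$, and let $I$ be the set of light qubits that contain at least two checks of $X$. Each $v_i$ belongs to $I$. Since there are no $4$-cycles, $|I|\le|X|^2=O(\ell^2)$. Condition on the errors on $I$, and let $k$ be the number of erroneous qubits in $I\setminus\{v_1,\dots,v_K\}$.

Call $x\in v_i$ \textit{clean} if it lies in no other $v_{i'}$ and in none of these $k$ qubits. At most $K+k$ checks of $v_i$ are not clean. For clean $x$, only qubits outside $I$ contribute to $z_{x,v_i}$, and each such qubit contains at most one check of $X$. Hence the variables $z_{x,v_i}$ at clean checks are conditionally independent. If $v_i\in V_j$, such a variable has distribution $W_{t'}$ with $|t'-t_j|\le\kappa|I|$. This distribution is at most $(1+O(p\ell^2))W_{t_j}$ pointwise.

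Put $s(0)=1-s$ and $s(g)=s$ for $g\ne0$. Then $y_v\le\sum_{a\ne0}\Lambda_v(a)^{s(e_v)}$. Multiply these bounds and expand. A clean check of $v_i\in V_j$ contributes a factor with expectation at most $(1+O(p\ell^2))B(t_j,s)$. Any other check contributes at most $\omega^{-1}\le\omega^{-2}B(t_j,s)$. By (\ref{exponent}), the conditional expectation of $\prod_iy_{v_i}$ is at most
\[2\prod_{i=1}^K\omega^{-2(K+k)}p^{s+\gamma}f(e_{v_i}),\]
where $f(g)=\sum_{a\ne0}(\pi(g+a)/\pi(g))^{s(g)}$.

The variables $k,e_{v_1},\dots,e_{v_K}$ are independent. Moreover,
\begin{align*}
\Ex\,f(e_{v_i})&\le3p^{1-s}+p\big((3/p)^s+2\big)\le8p^{1-s},\\
\Ex\,\omega^{-2Kk}&\le(1+p\,\omega^{-2K})^{|I|}\le2.
\end{align*}
Taking expectations proves the lemma.\qed

Let $\eta=p^{\gamma/2}$. For a light qubit $u$ and a check $x\in u$, put
\[Y(x,u)=\sum_{v\in V\cap N(x),\ v\ne u}y_v.\]
We say that $x$ is \textit{bad for $u$} if $Y(x,u)>\eta$.

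\begin{lemma}\label{bad}
There is a constant $K$ such that, with probability at least $1-p^{A+1}$, every light qubit has fewer than $K$ bad checks.
\end{lemma}

\Proof
Take distinct checks $x_1,\dots,x_K$ of $u$. No other qubit contains two of them, and each has $O(1/p)$ light qubits. Lemma \ref{moment} therefore gives $\Ex\prod_iY(x_i,u)=O(p^{\gamma K})$. By Markov's inequality, all $K$ checks are bad for $u$ with probability $O(p^{\gamma K/2})$. There are $O(p^{-4}\ell^K)$ choices of $u,x_1,\dots,x_K$, so any $K>2(A+5)/\gamma$ will do.\qed

\noindent\textbf{Proof of Theorem \ref{decode}.}
Write $\epsilon_{v\to x}=1-\pi_{v\to x}(e_v)$.

We begin with the hubs. When a hub $v$ is updated, $\nu_{x\to v}(e_v+a)=W_t(z+a)$, where $z$ is the sum of the other errors at $x$ and $t\le\ell/20+2L\Delta$. These sums are independent for different $x\in v$, and are independent of $e_v$. Let $\Lambda$ be the ratio of the values at $e_v+a$ and at $e_v$ of either $\beta_v$ or a message $\pi_{v\to x}$, where $a\ne0$. By (\ref{bhatt}) and (iii),
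\begin{align*}
\Ex\,\Lambda^{1/2}&\le\sqrt{3/p}\,\exp\Big(-\tfrac12(p^{-2/5}-1)p^{1/10}e^{-4L\Delta}\Big)\\
&\le\exp(-p^{-1/4}).
\end{align*}
The number of such ratios is polynomial in $1/p$. Hence, with probability at least $1-p^{A+1}$, all of them are at most $p^3/3$. In that case every hub is estimated correctly, and at each check the values $\epsilon_{v\to x}$ of the hubs sum to at most $p$.

Assume from now on that this event and the event of Lemma \ref{bad} both occur. The rest of the argument is deterministic. Put $\Gamma=2\omega^{-2K}$. We claim that after $V_j$ is updated,
\begin{equation}\label{compare}
\epsilon_{v\to x}\le\Gamma y_v\qquad(v\in V_j,\ x\in v).
\end{equation}

Suppose that this holds for the layers already updated. The qubits of $V_1,\dots,V_j$ are still sending $\pi$. Therefore, for $v\in V_j$,
\[\nu_{x\to v}(e_v+a)=(W_{t_j}\ast\xi)(z_{x,v}+a),\]
where $\xi$ is the convolution of the distributions $g\mapsto\pi_{u\to x}(e_u+g)$ over the updated qubits $u\in N(x)$. In particular, all values of $\nu_{x\to v}$ lie in $[\omega,1]$. If $x$ is not bad for $v$, then $\xi(0)\ge1-p-\Gamma\eta$, so $\nu_{x\to v}(e_v+a)$ differs from $W_{t_j}(z_{x,v}+a)$ by at most $p+\Gamma\eta$.

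Now compare $\pi_{v\to x}(e_v+a)/\pi_{v\to x}(e_v)$ with $\Lambda_v(a)$. The $O(\ell)$ checks that are not bad increase the ratio by a total factor of at most $2$. Each bad check increases it by a factor of at most $\omega^{-2}$. Omitting the check $x$ increases it by a factor of at most $\omega^{-1}$. The ratio is thus at most $\Gamma\Lambda_v(a)$, and (\ref{compare}) follows.

After these updates, every value of every message sent by a light qubit $v$ is at least $(p/3)\omega^{|v|}\ge p^{C_1}$, for some constant $C_1$. Consider the final update of $u\in V_j$, and let $a\ne0$. If $x$ is not bad for $u$, then (\ref{compare}) gives $\nu_{x\to u}(e_u)\ge1-p-\Gamma\eta$, and hence
\[\nu_{x\to u}(e_u+a)/\nu_{x\to u}(e_u)\le p^{\gamma/3}.\]
If $x$ is bad for $u$, this ratio is at most $p^{-C_1}$, because the convolution defining $\nu_{x\to u}$ includes the message of another light qubit. Consequently,
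\[\frac{\beta_u(e_u+a)}{\beta_u(e_u)}\le3p^{-1-C_1K+\gamma(\mu_j-K)/3}.\]
Since $\mu_j\to\infty$ as $p\to0$, the right side is less than $1$. Hence $\hat e=e$.\qed

\section{\label{geometry}Finite geometry codes}

We now realize the layers inside an affine plane. The points of the plane are the checks. Some of its lines are broken into light qubits, and the remaining lines serve as hubs.

\subsection{Codes with one ebit}

\begin{theorem}\label{main}
For all $\varepsilon,A>0$ there are $C,p_0>0$ with the following property. Let $p<p_0$ and
\[Cp^{-2}\le N\le C^{-1}p^{-3}\ln(1/p).\]
Then there is an explicit $m\times n$ matrix $H$ of girth six, with column weights at least three, such that
\[\rk HH^T=1,\quad|n-N|\le\varepsilon N,\quad2m\le(1+\varepsilon)nh(p).\]
With a fixed schedule and $O(n\ln^2n)$ arithmetic operations, the sum-product algorithm recovers the error with probability at least $1-n^{-A}$.
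\end{theorem}

To prove Theorem \ref{main}, we break lines by means of a truncated transversal design, a standard device in design theory \cite{BJL}.

\begin{lemma}\label{td}
Let $q$ be a prime, let $2\le\mu<q$, and let $(\mu+\frac12)q\le Q<(\mu+1)q$. The pairs of a $Q$-set can be covered exactly once by $q^2$ \textup{short} blocks of size $\mu$ or $\mu+1$ together with $\mu+1$ \textup{groups} of size at least $q/2$. Every point lies in $q$ short blocks and one group.
\end{lemma}

\Proof
In $AG(2,q)$, keep $\mu$ vertical lines and $Q-\mu q$ points of one more. The traces of these vertical lines are the groups. The traces of the nonvertical lines are the short blocks.\qed

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\delta$ be small in terms of $\varepsilon$. By (\ref{area}) we can choose $\Delta$ and $L$ so that
\begin{equation}\label{riemann}
(1-\delta)\tfrac43\ln4\le\Delta\sum_{j=1}^LD(j\Delta)\le\tfrac43\ln4.
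\end{equation}
Take $\theta\le\delta\Delta$ small enough for Theorem \ref{decode}. We choose $C$ large in terms of these parameters, and then $p_0$ small.

Pick a prime $Q$ such that $Q^2$ is within a factor $1\pm\delta$ of $Np\ell/\ln4$. The bounds on $N$ give
\begin{equation}\label{range}
pQ^2\ge C\ell/2,\qquad pQ\le\ell/\sqrt C.
\end{equation}
For each $j$, pick a prime $q_j$ with
\[\frac Q{\mu_j+1}<q_j\le\frac Q{\mu_j+1/2}.\]
This interval has relative length of order $1/\ln Q$, so it contains a prime by the prime number theorem with its classical error term \cite{Davenport}.

Since $\mu_j=\Theta(\ell)$, (\ref{range}) gives $\kappa q_j=O(C^{-1/2})$, which we may assume is at most $\theta$. Choose positive integers $b_j$ with
\[|\kappa q_jb_j-\Delta|\le\kappa q_j\]
and with $\sum_jb_j$ odd. This is possible because each $b_j$ may be given either parity. Again by (\ref{range}), $b_j=O(\ell/(pQ))=O(Q/C)$. Thus $\sum_jb_j\le Q$.

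Let the checks be the $m=Q^2$ points of $AG(2,Q)$. Assign $b_j$ parallel classes to layer $j$, using each class at most once. Replace every line in these classes by the blocks of Lemma \ref{td}, with $q=q_j$ and $\mu=\mu_j$. The resulting short blocks form $V_j$. All groups and all unbroken lines form $V_\infty$.

Every two checks lie in exactly one block, so the girth is six. Each check lies in $Q+1$ hubs and in $N_j=b_jq_j$ qubits of $V_j$. Its weight $Q+1+\sum_jb_jq_j$ is odd. Hence $HH^T$ is the all-one matrix and has rank one.

We next compute the length. We have
\[|V_j|=b_jQq_j^2=(1+o(1))Q^2N_j/\mu_j,\]
and $N_j$ is within a factor $1\pm\delta$ of $\Delta/\kappa$. The number of hubs is $O(Q^2\ell)$, which is negligible. By (\ref{riemann}),
\begin{align*}
n&=(1+O(\delta))\,\frac{3Q^2}{4p\ell}\,\Delta\sum_{j=1}^LD(j\Delta)\\
&=(1+O(\delta))\,\frac{Q^2\ln4}{p\ell},
\end{align*}
where the constants in $O(\delta)$ are absolute. It follows that $n=(1+O(\delta))N$ and
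\[2m=(1+O(\delta))\frac{np\ell}{\ln2}\le(1+O(\delta))\,nh(p).\]

Conditions (i) and (ii) hold by construction, and $n\le p^{-4}$. By (\ref{range}), the hubs have weight $\Omega(Q/\ell)\ge p^{-2/5}$, and $Q+1\le\ell/(20\kappa)$. Hence $H$ is $\theta$-layered. Theorem \ref{decode}, applied with $4A$ in place of $A$, bounds the failure probability by $p^{4A}\le n^{-A}$.

Finally, $H$ has $O(m\ell/p)=O(n\ln^2n)$ nonzero entries. Each of the $L+2$ updates takes a proportional number of operations when partial convolutions and partial products are shared.\qed

The bound on $m$ is optimal to first order. Recovering $e$ from $2m$ syndrome bits requires $2m\ge(1-o(1))nh(p)$, by the source coding theorem. The lower end of the range of $p$ cannot be moved by more than a logarithmic factor either. Column weights at least three force $n\le m(m-1)/6$, which is incompatible with $m=O(nh(p))$ if $p=o(n^{-1/2}/\ln n)$.

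\subsection{Codes for a fixed noise level}

The codes of Theorem \ref{main} can be joined by a small number of further checks.

\begin{theorem}\label{fixed}
For every $\varepsilon>0$ there are $C',p_0>0$ such that, for each fixed $p<p_0$, there is a family of matrices of girth six with $n\to\infty$, bounded row and column weights, net rate at least $1-(1+\varepsilon)h(p)$, and
\[\rk HH^T\le\frac{C'p^3}{\ln(1/p)}\,n.\]
A linear-time decoder recovers the error with probability $1-e^{-\Omega(n)}$.
\end{theorem}

\Proof
Apply Theorem \ref{main} with $\varepsilon/2$ in place of $\varepsilon$, with $A=6$, and with $N$ as large as allowed. This gives a matrix $H_0$ of length $n_0=\Theta(p^{-3}\ell)$. Appendix \ref{outer} provides $4$-cycle-free matrices $P$ of bounded weights, with arbitrarily large length $n_1$ and at most $2n_1/n_0^2$ rows, that correct any $n_0^{-5}n_1$ bit errors in linear time. Let
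\[H=\left[\begin{array}{c}I_{n_1}\otimes H_0\\P\otimes I_{n_0}\end{array}\right],\qquad n=n_0n_1.\]
An upper row and a lower row share at most one column, so $H$ has girth six. There are at most $2n/n_0^2$ lower rows. Therefore
\[\rk HH^T\le n_1+4n/n_0^2\le2n/n_0,\]
and the lower rows reduce the net rate by at most $4/n_0^2=o(h(p))$.

Decode the $n_1$ copies of $H_0$ by the sum-product algorithm. They fail independently, each with probability at most $n_0^{-6}$. With probability $1-e^{-\Omega(n_1)}$, at most $n_0^{-5}n_1$ of them fail. In that case the decoder for $P$ removes the remaining error, separately in each of the $n_0$ positions and each binary component.\qed

\section{\label{limits}Limits on performance}

Throughout this section $H$ is $4$-cycle-free, $n$ is sufficiently large, $p\le1/2$, and
\[R=\lceil6\ln n/p\rceil.\]
The results hold for every schedule and every number of iterations.

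\subsection{Stalling of the decoder}

\begin{lemma}\label{stall}
Let $U$ be a set of qubits such that every check has either no qubits outside $U$ or more than $R$ qubits outside $U$. Then the sum-product estimate is zero outside $U$.
\end{lemma}

\Proof
We show by induction on the updates that, for all $v\notin U$, $x\in v$, and $g\in G$,
\[\pi_{v\to x}(g)\ge\pi(g)/2,\qquad|4\nu_{x\to v}(g)-1|\le3n^{-4}.\]
Both bounds hold initially. Under the first bound, all values of $\pi_{v\to x}$ are at least $p/6$, so its nontrivial Fourier coefficients have absolute value at most $1-2p/3$. The convolution defining $\nu_{x\to v}$ includes at least $R$ such messages. Its nontrivial Fourier coefficients are therefore at most $e^{-2pR/3}\le n^{-4}$ in absolute value, which gives the second bound.

Under the second bound, since $m\le n^2$, both $\pi_{v\to x}$ and $\beta_v$ are within a factor $1+O(n^{-2})$ of $\pi$. This gives the first bound. It also gives $\hat e_v=0$, because $\pi(0)\ge3\pi(a)$ for $a\ne0$.\qed

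The same proof applies when bit flips and phase flips are decoded separately, as in \cite{FCVDT}. The messages from qubits outside $U$ are then binary with both values at least $p/3$, which gives the same Fourier bound. All theorems of this section therefore hold for that decoder as well.

\begin{lemma}\label{count}
\textup{(a)} A decoder whose estimates are supported in a fixed set $U$ with $|U|\le n/4$ succeeds with probability at most $e^{-pn/4}$.

\textup{(b)} If $m\le pn\ell/12$, then every decoder succeeds with probability at most $2e^{-pn/8}$.
\end{lemma}

\Proof
(a) On success, both components of $e$, restricted to the complement of $U$, lie in the projection of the hull. This projection has codimension at least $n/4$. Thus at least $n/4$ specified entries of $e$ are determined by the others, and each takes the required value with probability at most $1-p$.

(b) There are at most $4^m$ syndromes, and at most $4^m$ errors are corrected for each. The error has weight below $pn/2$ with probability at most $e^{-pn/8}$. Each error of weight at least $pn/2$ has probability at most $p^{pn/2}$. It remains to note that $16^mp^{pn/2}\le p^{pn/4}\le e^{-pn/8}$.\qed

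\subsection{Codes with one ebit}

\begin{theorem}\label{regular}
If every row of $H$ has weight at least $\sqrt n$ and $p\ge7\ln n/\sqrt n$, then the sum-product algorithm succeeds with probability at most $e^{-pn/4}$.
\end{theorem}

\Proof
Here $R<\sqrt n$. Apply Lemmas \ref{stall} and \ref{count}(a) with $U=\emptyset$.\qed

By Theorem \ref{pbd}, a regular one-ebit matrix with column weight $\mu\ge2$ and row weight $r$ is the incidence matrix of a Steiner $2$-design. Then $m=r(\mu-1)+1\le r\mu$, and so $n=mr/\mu\le r^2$. Theorem \ref{regular} thus covers all such codes. It also covers the codes from $AG(2,q)$ and $EG(2,q)$ studied in \cite{HYH,FCVDT}.

\begin{theorem}\label{one}
Suppose that $\rk HH^T=1$ and that all column weights are at least three. If $p\ge16(\ln n/n)^{1/3}$, then the sum-product algorithm succeeds with probability at most $2e^{-pn/8}$.
\end{theorem}

\Proof
Suppose first that at most one check has weight at most $R+1$. Let $U$ be its set of qubits, or the empty set if there is no such check. Every other check has more than $R$ qubits outside $U$, and $|U|\le n/4$. Lemmas \ref{stall} and \ref{count}(a) apply.

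Now suppose that two checks $x,x'$ have weight at most $R+1$. By Theorem \ref{pbd}, any two checks lie in a unique block. Let $v$ be the block through $x$ and $x'$. A check outside $v$ is determined by the blocks joining it to $x$ and to $x'$, so there are at most $R^2$ checks outside $v$. There is at least one, say $y$. For each $z\in v$, the block through $y$ and $z$ contains a third check. These third checks lie outside $v$ and are distinct for distinct $z$. Hence $|v|\le R^2$, and
\[m\le2R^2\le75\ln^2n/p^2.\]

If $p\le n^{-1/4}$, then $\ell\ge\frac14\ln n$ and $np^3\ell\ge1024\ln^2n$. If $p>n^{-1/4}$, then $np^3\ell\ge n^{1/4}\ln2$. In either case $m\le pn\ell/12$, and Lemma \ref{count}(b) applies.\qed

Theorems \ref{main} and \ref{one} together show that the optimal error probability with one ebit is $\Theta((\ln n/n)^{1/3})$.

\subsection{Codes with more ebits}

With more ebits there may be many short checks, and decoding them may in turn make long checks useful. The next proof bounds how far this process can spread.

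\begin{theorem}\label{many}
There is an absolute constant $C$ with the following property. Suppose that $\rk HH^T\le c$, where $c\ge1$, and that all row weights are at least four. If
\[np^3\ge Cc^2\ln^2n,\]
then the sum-product algorithm succeeds with probability at most $e^{-pn/C}$.
\end{theorem}

\Proof
Choose checks $x_1,x_2,\dots$ for as long as possible so that each set
\[F_i=N(x_i)\setminus\bigcup_{j<i}N(x_j)\]
has size between $1$ and $R$. The qubits of $N(x_i)\setminus F_i$ are the \textit{old} qubits of $x_i$. The set $U=\bigcup_iF_i$ satisfies the hypothesis of Lemma \ref{stall}, so $\hat e$ is supported in $U$. By Lemma \ref{count}(a) we may assume that $|U|>n/4$.

Let $M=HH^T$, and write $M_x$ for its row indexed by $x$. Call $i$ \textit{basic} if $M_{x_i}$ is not in the span of the rows $M_{x_j}$ with $j<i$. There are at most $c$ basic indices. Let $S$ be the union of their sets $F_i$, so that $|S|\le cR$. A chosen check is \textit{simple} if it has at most one old qubit. We make two observations.

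(1) \textit{Let $y$ be a check with a qubit in $U$, other than a chosen check without old qubits. Then $y$ has a qubit in $S$, and this qubit is old if $y$ is chosen.}

Take the least $i$ such that $N(x_i)$ meets $N(y)$. Then $y$ is none of $x_1,\dots,x_i$. Thus $M_{x_iy}=1$, while $M_{x_jy}=0$ for $j<i$. Hence $i$ is basic, and the common qubit lies in $F_i\subseteq S$.

(2) \textit{At most $c(c+1)R^2$ checks are not simple and have two or more qubits in $U$.}

By (1), such a check $y$ has a qubit $z\in S$. Fix $z$, and take the least $i$ such that $N(x_i)$ meets $N(y)\setminus\{z\}$. Since $y$ is not simple, it is none of $x_1,\dots,x_i$. The common qubit $v$ lies in $F_i$, and $H_{x_iz}=0$ because there are no $4$-cycles. The quantity $M_{xy}+H_{xz}$ therefore equals $1$ for $x=x_i$ and $0$ for $x=x_j$ with $j<i$. So the vector $(M_{x_i},H_{x_iz})$ is not in the span of the earlier vectors $(M_{x_j},H_{x_jz})$. For fixed $z$ this happens for at most $c+1$ indices $i$, leaving at most $(c+1)R$ choices of $v$. The pair $\{z,v\}$ determines $y$, which proves (2).

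Let $\mathcal P$ be the set of indices of the simple checks that are not basic. For $i\in\mathcal P$, observation (1) gives $N(x_i)\setminus S=F_i$, and $|F_i|\ge3$. Obtain $H'$ from $H$ by deleting these checks and keeping only the columns in $U$. Each nonzero row of $H'$ is counted in (2), or is basic, or has a single nonzero entry, which lies in $S$ by (1). Consequently,
\[\rho:=\rk H'\le c(c+1)R^2+c+cR\le4c^2R^2.\]

Put $T=U\setminus S$, and condition on the errors outside $T$. On success we have $\sigma=H\hat e$. The entries of $\sigma$ at the rows of $H'$ then form one of at most $4^\rho$ vectors. The other entries are determined by the sums $g_i=\sum_{v\in F_i}e_v$ with $i\in\mathcal P$. Moreover, the restriction of $e+\hat e$ to $T$ is a combination, with coefficients in $G$, of the restricted rows of $H'$ and the indicator vectors $\mathbf 1_{F_i}$.

Thus, after one of at most $16^\rho$ choices, the sums $g_i$ determine $e$ on $T$ modulo the subgroups $G\mathbf 1_{F_i}$. The sets $F_i$ are disjoint, so the probability of success is at most
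\begin{equation}\label{product}
16^\rho\,(1-p)^{|T|-\sum_{i\in\mathcal P}|F_i|}\prod_{i\in\mathcal P}\varphi(|F_i|),
\end{equation}
where, for an error $e'$ on $k$ qubits,
\[\varphi(k)=\sum_{g\in G}\max_{f\in G^k}\Pr\Big[\sum_ve'_v=g,\ e'\in f+G\mathbf 1\Big].\]

The number $\varphi(k)$ is the probability of a set of at most $16$ vectors. Hence $\varphi(k)\le16e^{-pk}\le e^{-pk/2}$ if $pk\ge6$. For $k\ge3$, a coset of $G\mathbf 1$ contains at most one vector of weight one, so the set contains at most $3$ of the $3k$ vectors of weight one. If $pk<6$, this gives
\[\varphi(k)\le1-(k-1)p(1-p)^{k-1}\le1-\tfrac23e^{-12}pk.\]
In both cases $\varphi(k)\le e^{-c_0pk}$ with $c_0=\frac23e^{-12}$.

Therefore (\ref{product}) is at most $16^\rho e^{-c_0p|T|}$. By the hypothesis on $np^3$, we have $\rho=O(pn/C)$ and $|T|\ge n/4-cR\ge n/8$. Taking $C$ large completes the proof.\qed

In particular, $n^{o(1)}$ ebits cannot raise the threshold above $n^{-1/3+o(1)}$, and a constant noise level requires $\Omega(\sqrt n/\ln n)$ ebits.

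\section{\label{conclude}Conclusion}

We have determined the order of the sum-product threshold for one-ebit codes of girth six and have attained it with explicit codes whose redundancy is optimal to first order. Irregular designs are essential for this, since they correct polynomially more errors than any regular design.

The results have limitations. They are asymptotic, and we make no claim about lengths accessible to simulation. Theorem \ref{main} uses joint decoding of bit and phase flips with a serial schedule, and we have not analyzed the flooding schedule on these codes. The impossibility theorems concern the sum-product algorithm on the given Tanner graph, and they do not apply to other decoders or to codes built from two different matrices.

We have also not found the exact dependence on the number of ebits when that number grows polynomially. Up to logarithmic factors, Theorem \ref{many} shows that $\sqrt{np^3}$ ebits are necessary, while direct sums of the codes in Theorem \ref{main}, and the codes of Theorem \ref{fixed}, use about $np^3$. It remains to decide whether a constant noise level requires a nearly linear number of ebits.

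\appendix
\section{\label{outer}Existence of the outer codes}

The matrices $P$ in Theorem \ref{fixed} are standard expander codes. We use the following result.

\begin{theorem}[Sipser and Spielman \cite{SS}]\label{flip}
Let $P$ have $n_1$ columns of weight $\mu$ and rows of bounded weight. Suppose that every nonempty set of $k\le\alpha n_1$ columns meets more than $3\mu k/4$ rows. Then the sequential bit-flipping algorithm recovers any error of weight less than $\alpha n_1/2$ from its syndrome in linear time.
\end{theorem}

Put $d=8n_0^2$ and $\alpha=10^{-4}d^{-2}$. Take $n'$ columns of weight $8$ and $n'/n_0^2$ rows of weight $d$, and match their edge sockets uniformly at random.

Expose the $8k$ edges of a given set of $k\le\alpha n'$ columns one at a time. Each edge reaches a previously reached row with probability at most $2kd/n'$. If the set meets at most $6k$ rows, this happens at least $2k$ times. The probability that some such set exists is therefore at most
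\[\sum_{1\le k\le\alpha n'}\binom{n'}k2^{8k}\Big(\frac{2kd}{n'}\Big)^{2k}\le\sum_{1\le k\le\alpha n'}\Big(\frac{1024\,e\,d^2k}{n'}\Big)^k.\]
The quantity in the last parentheses is less than $0.3$, and it tends to zero for each fixed $k$. Hence the sum tends to zero as $n'\to\infty$.

The expected number of repeated edges and $4$-cycles is bounded independently of $n'$. So there is an outcome with the required expansion in which deleting $O(1)$ columns removes all of them. Let $P$ be the resulting matrix, of length $n_1=n'-O(1)$. It has at most $2n_1/n_0^2$ rows. Since $\alpha/2>n_0^{-5}$ for large $n_0$, Theorem \ref{flip} gives the error correction used in Theorem \ref{fixed}.

\end{document}
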